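# Testing for the End of an "Antibubble" with the Shortest Possible Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Sornette tested whether the log-periodic power law (LPPL) antibubble of the US stock market had given way to a random walk, and estimated that the diagnosis takes three to six months. We determine how fast any method can make this diagnosis. For Gaussian mean-reverting residuals, we construct an alarm whose probability of ever ringing falsely is at most $\alpha$. The trend, the order of the LPPL formula, the mean reversion $\kappa$, the volatility and the end date $\nu$ are all unknown. The delay of the alarm is asymptotically the smallest possible, path by path. It is random even at leading order. For a long antibubble followed by a driftless walk, it has an explicit limit law on the scale $\kappa^{-1}\sqrt{\ln(\nu/\alpha)}$. We also find a sharp threshold for the length of the antibubble, below which its end cannot be diagnosed, and the optimal delay all the way to that threshold. A second alarm remains valid under GARCH and fat-tailed noise, and is optimal in that wider setting as $\alpha\to0$.

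## 1. Introduction

Johansen and Sornette [1] described the long decline of the Nikkei index as an antibubble, a power law decorated by decelerating log-periodic oscillations. The same description was applied to the S&P 500 after August 2000 [2]. Since the formula has no end date, Zhou and Sornette [3] asked how to recognize that it has ceased to hold. They simulated two six-month continuations, one following the fitted curve and one a random walk, and compared the refitted parameters with the realized ones. Their error probabilities refer to fitted values, to one parameter at a time and to a single window. They do not cover repeated use of the test, and they leave open whether another method could be faster.

Later LPPL studies introduced mean-reverting residuals [4] and likelihood intervals for the critical time [5]. In econometrics, a switch from stationary to random-walk residuals can be monitored with asymptotic control of size [6–8]. These procedures come with consistency results rather than optimal delays.

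The optimality theory of change detection mostly assumes that the log-likelihood ratio obeys a law of large numbers, with linear [9,10] or other deterministic growth [11]. Saha and Ramdas [12] recently allowed both regimes to be unknown, and obtained optimal delays at a constant information rate after a long pre-change sample. In our problem the log-likelihood ratio, divided by the square of the elapsed time, has a *random* limit, so these theorems do not apply. Moustakides [13] allows random information, but for known Itô dynamics and with delay measured in information units. A recent preprint [14] gives minimax guarantees for the expected delay after a change in the strength of mean reversion. We know it only from excerpts and make no comparison with its rates.

Our first purpose is to solve the problem of [3] to first order, with all parameters unknown (Theorem 1 and Corollary 4). To our knowledge, the pathwise optimal delay, its sharp constant and its dependence on the length of the reference period are new, even for a constant trend. Our second purpose is to cover the GARCH–Student noise used in [3] (Theorem 5).

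Several tools are borrowed:

- Weighting candidate dates and minimizing over null parameters follows [12,15].
- Dividing a mixture density by a null likelihood is the device of universal inference [16].
- The lower bounds adapt the change of measure of [9].
- Measuring time by a sum of squared lagged values is due to Lai and Siegmund [17].
- Exact sign tests for autoregressions appear in [18].

## 2. What is to be tested?

### 2.1 First- and second-order LPPL formulas as smooth trends

Let $y_t$, $t=0,1,\dots$, be the log-price in units of a fixed nominal daily volatility, with $y_0$ given. The second-order formula is

$$
f(t)=A+\frac{\tau^m}{\sqrt{1+\Theta}}\Big\{B+C\cos\Big[\omega\ln\tau+\frac{\Delta_\omega}{2m}\ln(1+\Theta)+\phi\Big]\Big\}, \tag{1}
$$

where $\tau=t-t_c$ and $\Theta=(\tau/\Delta_t)^{2m}$. The first-order formula is the case $\Delta_t=\infty$. We take $0<m\le1$ and start observing after the onset, so that $t_c\le-1$.

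Fix $K$, and let $\mathcal F$ be the class of $C^3$ functions on $[0,\infty)$ with

$$
|f^{(j)}(t)|\le K(1+t)^{1-j},\qquad j=1,2,3. \tag{2}
$$

This class contains (1), with $K$ depending only on bounds for $|B|,|C|,|\omega|,|\Delta_\omega|$. Indeed, $f-A=Be^{\Psi_0}+C\,\mathrm{Re}\,e^{\Psi_1}$ with $|e^{\Psi_i}|\le\tau^m$. Put $D=\tau\,d/d\tau$ and $u=\Theta/(1+\Theta)\in[0,1]$. Then

$$
D\Psi_0=m(1-u),\qquad D\Psi_1=m(1-u)+i(\omega+\Delta_\omega u),\qquad Du=2mu(1-u).
$$

All derivatives $D^j\Psi_i$, $j\geq1$, are therefore bounded, and $f^{(j)}=O(\tau^{m-j})$.

We allow every trend in $\mathcal F$ under the null hypothesis. A cross-over from the first to the second order is thus not mistaken for the end of the antibubble. From now on $c$ and $C$ denote positive constants.

### 2.2 The two scenarios

Write $x_t=y_t-f(t)$ and $\Delta y_t=y_t-y_{t-1}$. Let the $z_t$ be independent standard normal variables, with density $\varphi$.

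**Class I: the antibubble continues.** As in [4], the residuals revert to the trend:

$$
x_t=\rho x_{t-1}+\sigma z_t .
$$

Call this law $P_\theta$, where $\theta=(f,\rho,\sigma)\in\mathcal F\times[0,1)\times(0,\infty)$. Put $\kappa=1-\rho$ and $\chi^2=\sigma^2/(1-\rho^2)$.

**Class II: the antibubble ends at $\nu$.** The series follows $P_\theta$ up to time $\nu$, and afterwards

$$
\Delta y_t=\mu+\sigma_1z_t,\qquad \sigma_1>0 .
$$

Call this law $Q_\nu$. The scenario of [3] is a driftless walk with the historical volatility of returns. Here it corresponds to $\mu=0$ and $\sigma_1^2=2\sigma^2/(1+\rho)$.

An *alarm* is a stopping time, possibly randomized. It has *level* $\alpha$ if its probability of being finite is at most $\alpha$ under every $P_\theta$. The σ-fields are universally completed, so that the infima below are measurable.

## 3. How early can the end of the antibubble be detected?

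### 3.1 Construction of the alarm

For a candidate $\tilde\theta=(\tilde f,\tilde\rho,\tilde\sigma)$, set

$$
\tilde\kappa=1-\tilde\rho,\qquad \tilde x_t=y_t-\tilde f(t),\qquad \tilde u_t=\tilde x_t-\tilde\rho\tilde x_{t-1},\qquad \tilde p_t=\tilde\sigma^{-1}\varphi(\tilde u_t/\tilde\sigma).
$$

We first need a density for the first $k$ observations that does not involve $\tilde\theta$. Cut time into blocks $j^2\le t<(j+1)^2$. Let $X$ be the matrix with rows $t=1,\dots,k$ and the following columns:

- the lagged value $y_{t-1}$;
- for each block with $j^2\le k$, the three functions $((t-j^2)/(2j+1))^i$, $i=0,1,2$, set to zero outside the block.

With $y=(y_1,\dots,y_k)$ and $R_k=\min_\beta\{\|y-X\beta\|^2+k^{-4}\|\beta\|^2\}$, define

$$
q_k=\frac{\Gamma(1+k/2)}{(2\pi)^{k/2}}\,\det(\mathrm{Id}+k^4X^{\!\top}X)^{-1/2}\,(1+R_k/2)^{-1-k/2}. \tag{3}
$$

This is a probability density in $y$. It is the mixture of the Gaussian autoregressions with coefficients $\beta$ and variance $v$, for $\beta\sim N(0,vk^4\,\mathrm{Id})$ and $v$ with density $v^{-2}e^{-1/v}$.

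The evidence against $\tilde\theta$ before and after a candidate date $k$ is

$$
M_k(\tilde\theta)=\frac{q_k}{\prod_{t\le k}\tilde p_t},\qquad \Lambda_{k,t}(\tilde\theta)=\prod_{j=k+1}^t\frac{\varphi(\Delta y_j)}{\tilde p_j}.
$$

Let $w_k=(k+3)\ln^2(k+3)$. The alarm $T$ is the first time $t$ at which, for some $1\le k<t$,

$$
\inf_{\tilde\theta}\ \max\{1,M_k(\tilde\theta)\}\,\Lambda_{k,t}(\tilde\theta)\ \ge\ 2w_k/\alpha . \tag{4}
$$

Every $k$ is tried, so no reference period has to be declared uncontaminated. For fixed $(\tilde\rho,\tilde\sigma)$, the minimization over $\tilde f$ is a convex problem.

### 3.2 The optimal delay

Keep $\theta,\mu,\sigma_1$ fixed and let $\nu\to\infty$. The level $\alpha\in(0,1)$ may be fixed or may depend on $\nu$. Put

$$
L=\ln\frac{\nu}{\alpha},\qquad I=\frac12\ln\frac{2}{1+\rho},
$$

and suppose that $L/\nu\to\lambda\in[0,\infty]$. For $\lambda<I$ and large $\nu$, define

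$$
V^*=\frac{\sigma^2\nu g}{\kappa^2-(1-\rho^2)g},\qquad g=e^{2L/\nu}-1 . \tag{5}
$$

Then $V^*\asymp L$, and $V^*\sim2\sigma^2L/\kappa^2$ when $\lambda=0$. Finally let

$$
V_n=\sum_{j=0}^{n-1}x_{\nu+j}^2,\qquad N(v)=\min\{n:V_n\ge v\},\qquad N^*=N(V^*).
$$

Thus $N^*$ is the time the price takes to accumulate a squared distance $V^*$ from the true antibubble curve. An observer cannot compute it, since it involves $\nu$ and $\theta$.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$, and let $T'$ be any alarm of level $\alpha$. It may depend on $\alpha$ and on the true parameters.*

*(a) For every $\alpha$, the alarm $T$ has level $\alpha$.*

*(b) If $\lambda<I$, then $Q_\nu\big(T\le\nu+(1+\varepsilon)N^*\big)\to1$.*

*(c) Let $\pi_\nu=Q_\nu\big(\nu<T'\le\nu+(1-\varepsilon)N^*\big)$. If $\lambda<I$ and $\ln\nu=o(\ln(1/\alpha))$, then $\pi_\nu\to0$. If $\alpha=\alpha_n$ satisfies $\ln(1/\alpha)=o(n)$, in particular if $\alpha$ is fixed, then $n^{-1}\sum_{\nu=n+1}^{2n}\pi_\nu\to0$.*

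*(d) If $\lambda>I$, then $Q_\nu(T'\le\nu+n_\nu)\to0$ for every sequence $n_\nu=o(\nu)$. If moreover $\mu=0$, $\sigma_1^2=2\sigma^2/(1+\rho)$ and $f'(t)\to0$, then $Q_\nu(T'<\infty)\to0$.*

The average in (c) excludes alarms that spend their whole allowance $\alpha$ on a few dates. The proof of (c) uses only null laws with the true trend $f$. Hence even exact knowledge of the LPPL curve would not shorten the delay at first order.

### 3.3 What the reference period reveals

For a candidate $\tilde\theta$, put $\delta=\tilde\kappa-\kappa$, $\gamma=\tilde\sigma^2/\sigma^2$ and

$$
\xi(t)=(f-\tilde f)(t)-\tilde\rho\,(f-\tilde f)(t-1).
$$

Under $Q_\nu$,

$$
\tilde u_t=\begin{cases}\sigma z_t+\delta x_{t-1}+\xi(t),&t\le\nu,\\ \Delta x_t+\tilde\kappa x_{t-1}+\xi(t),&t>\nu.\end{cases} \tag{6}
$$

Norms in this subsection are Euclidean over $t=1,\dots,\nu$. Put $r=\sqrt\nu\ln\nu$ and $S_0=\sum_{t\le\nu}\tilde u_t^2$.

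**Lemma 2.** *With constants and remainders that do not depend on $\tilde\theta$,*

$$
\ln q_\nu\ge-\tfrac\nu2\ln(2\pi e\sigma^2)-O_p(r), \tag{7}
$$

$$
S_0\ge\nu(\sigma^2+\chi^2\delta^2)+\tfrac12\|\xi\|^2-O_p(r), \tag{8}
$$

$$
\max_{\nu<t\le\nu+\nu^{2/3}}|\xi(t)|\le C\big(1+\nu^{-1/3}\|\xi\|\big). \tag{9}
$$

*Proof.* By (2), both $\xi(t)$ and $f(t)-\rho f(t-1)$ have third derivatives bounded by $4K/t^2$. On block $j$, each differs from its quadratic Taylor polynomial by at most $C/j$. Each is therefore within squared distance $C\ln\nu$ of the space of blockwise quadratics. Let $\Pi$ be the orthogonal projection on this space, whose dimension is at most $3\sqrt\nu$.

For (7), take $\beta$ to consist of $\rho$ and the Taylor coefficients of $f(t)-\rho f(t-1)$. These are $O(\nu)$, so

$$
R_\nu\le(\sigma\|z\|+C\sqrt{\ln\nu})^2+o(1)\le\nu\sigma^2+O_p(r).
$$

The matrix $X$ has $O(\sqrt\nu)$ columns and $\operatorname{tr}X^{\!\top}X=O_p(\nu^3)$. The log-determinant in (3) is thus $O_p(r)$. Stirling's formula gives (7).

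For (8), let $\zeta_t=\sigma z_t+\delta x_{t-1}$. The sums $\sum z_t^2$, $\sum z_tx_{t-1}$ and $\sum x_{t-1}^2$ have means $\nu$, $0$ and $\nu\chi^2+O(1)$, and variances $O(\nu)$. Since $|\delta|\le1$,

$$
\|\zeta\|^2=\nu(\sigma^2+\chi^2\delta^2)+O_p(\sqrt\nu). \tag{10}
$$

The vectors $(z_t)$ and $(x_{t-1})$ have means of bounded norm and covariance matrices of bounded operator norm. Hence $\|\Pi\zeta\|^2=O_p(\sqrt\nu)$. Now $S_0=\|\zeta+\xi\|^2$ is the sum of the two terms

$$
\begin{aligned}
\|\Pi(\zeta+\xi)\|^2&\ge\tfrac12\|\xi\|^2-C\ln\nu-\|\Pi\zeta\|^2,\\
\|(1-\Pi)(\zeta+\xi)\|^2&\ge\|\zeta\|^2-\|\Pi\zeta\|^2-C\|\zeta\|\sqrt{\ln\nu}.
\end{aligned}
$$

Adding them gives (8).

For (9), put $\ell=\lfloor\nu^{2/3}\rfloor$. On $[\nu-\ell,\nu+\ell]$, the function $\xi$ is within $C\ell^3/\nu^2\le C$ of a quadratic $p$. Every quadratic satisfies

$$
\max_{|t-\nu|\le\ell}p(t)^2\le\frac C\ell\sum_{\nu-\ell<t\le\nu}p(t)^2 ,
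$$

because the Gram matrices of $1,s,s^2$ on the rescaled grids converge to a positive definite matrix. This proves (9). ∎

### 3.4 The price after the switch

Assume $\lambda<I$. Let $b=\mu-f'(\nu)$, which is bounded, and define a time scale $a>0$ by

$$
\sigma_1^2a^2+b^2a^3=V^* .
$$

Then $cL^{1/3}\le a\le CL^{1/2}$. Put $h=\sqrt{V^*/a}$, $\beta_1=\sigma_1\sqrt a/h$ and $\beta_2=ba/h$, so that $\beta_1^2+\beta_2^2=1$.

**Lemma 3.** *Under $Q_\nu$, for each fixed $C$:*

*(i) $N(CV^*)=O_p(a)$, and $N((1+\eta_\nu)V^*)/N^*\to1$ in probability for every deterministic sequence $\eta_\nu\to0$.*

*(ii) Over $\nu\le t\le\nu+Ca$, we have $\max x_t^2=o_p(L)$ and $\sum x_t^2=O_p(L)$, while the sums of $(\Delta x_t)^2$, $(\Delta y_t)^2$ and $z_t^2$ are $O_p(a)$.*

*(iii) If $(\beta_1,\beta_2)$ converges, then $N^*/a\Rightarrow J^{-1}(1)$. Here $J(s)=\int_0^s(\beta_1W_v+\beta_2v)^2dv$, with the limiting coefficients and a standard Brownian motion $W$.*

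*Proof.* By compactness it suffices to work along subsequences on which $(\beta_1,\beta_2)$ converges. By (2),

$$
x_{\nu+j}=x_\nu+\sigma_1(z_{\nu+1}+\dots+z_{\nu+j})+bj+O(j^2/\nu).
$$

Here $x_\nu=O_p(1)$, $a^2=O(\nu)$ and $h\to\infty$. Therefore, locally uniformly in $s$,

$$
x_{\nu+\lfloor as\rfloor}/h\Rightarrow\beta_1W_s+\beta_2s,\qquad V_{\lfloor as\rfloor}/V^*\Rightarrow J(s).
$$

Almost surely, $J$ is continuous and strictly increasing. It is also unbounded, by the law of large numbers if $\beta_2\ne0$ and by scaling otherwise. First-passage times are continuous functionals at such paths, jointly with the level. This gives (i) and (iii).

The first two bounds of (ii) follow from the same convergence, since $h^2=o(L)$ and $ah^2=V^*$. The other three sums have terms of bounded mean. ∎

### 3.5 The alarm is valid and attains $N^*$

*Proof of Theorem 1(a).* Under $P_\theta$, the process $\max\{1,M_k(\theta)\}\Lambda_{k,t}(\theta)$, $t\ge k$, is a nonnegative martingale with mean at most 2. By Ville's maximal inequality, it reaches $2w_k/\alpha$ with probability at most $\alpha/w_k$. It bounds the infimum in (4) from above, and $\sum_{k\ge1}1/w_k\le1/\ln3<1$. ∎

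*Proof of Theorem 1(b).* Fix $\eta>0$ and put $n=N((1+\eta)V^*)$, which is $O_p(a)$. The logarithm of the threshold at $k=\nu$ is $H=L(1+o(1))$. Say that $\tilde\theta$ *survives* if

$$
\max\{0,\ln M_\nu\}+\ln\Lambda_{\nu,\nu+n}<H .
$$

We show that, with probability tending to one, no candidate survives. Let $S_1=\sum_{t=\nu+1}^{\nu+n}\tilde u_t^2$. By (7) and Lemma 3(ii),

$$
\begin{aligned}
\ln M_\nu&\ge\frac\nu2(\ln\gamma-1)+\frac{S_0}{2\sigma^2\gamma}-O_p(r),\\
\ln\Lambda_{\nu,\nu+n}&=\frac n2\ln\gamma+\frac{S_1}{2\sigma^2\gamma}+O_p(a).
\end{aligned} \tag{11}
$$

*Step 1: the volatility of a survivor is bounded away from $0$ and $\infty$.* With probability tending to one, $n\le\nu$ and $S_0\ge\nu\sigma^2/2$ for all $\tilde\theta$. The sum of the two lines of (11) is then at least

$$
\nu\Big[\tfrac12\ln\gamma+\tfrac12\min(0,\ln\gamma)-\tfrac12+\frac1{4\gamma}\Big]-o_p(\nu).
$$

The bracket tends to infinity as $\gamma\to0$ or $\gamma\to\infty$, whereas $H\le\nu$. So survivors have $\gamma$ in a fixed compact subset of $(0,\infty)$. For them,

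$$
\ln\Lambda_{\nu,\nu+n}\ge\frac{S_1}{2\sigma^2\gamma}-o_p(L). \tag{12}
$$

*Step 2: the trend of a survivor cannot follow the walk.* Put $\psi(\gamma)=\ln\gamma-1+1/\gamma\ge0$. By (8) and (11),

$$
\ln M_\nu\ge\frac\nu2\psi(\gamma)+\frac{\nu\chi^2\delta^2+\frac12\|\xi\|^2}{2\sigma^2\gamma}-O_p(r). \tag{13}
$$

By (12), a survivor has $\ln M_\nu\le H+o_p(L)$. Hence, uniformly over survivors,

$$
\nu\psi(\gamma)+\nu\delta^2+\|\xi\|^2=O_p(L+r). \tag{14}
$$

Since $L\le\nu$ and $n=O_p(\sqrt\nu)$, inequality (9) gives $\max_{\nu<t\le\nu+n}|\xi(t)|=O_p(L^{1/6})$. By (6) and the triangle inequality,

$$
\sqrt{S_1}\ge\tilde\kappa\sqrt{V_n}-O_p(\sqrt a\,L^{1/6}).
$$

Now $aL^{1/3}=o(L)$ and $V_n=O_p(L)$, so

$$
S_1\ge(1+\eta)\tilde\kappa^2V^*-o_p(L). \tag{15}
$$

*Step 3: the evidence exceeds the threshold.* If $\lambda=0$, then (14) forces $\gamma\to1$ and $\tilde\kappa\to\kappa$, uniformly over survivors. By (12) and (15), $\ln\Lambda_{\nu,\nu+n}\ge(1+\eta)L-o_p(L)$, which contradicts survival.

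If $\lambda>0$, then $r=o(L)$. Put $v=(1+\eta)V^*/\nu$. Equations (12), (13) and (15) give

$$
\ln M_\nu+\ln\Lambda_{\nu,\nu+n}\ge\frac\nu2\Big[\ln\gamma-1+\frac{\sigma^2+\chi^2(\tilde\kappa-\kappa)^2+\tilde\kappa^2v}{\sigma^2\gamma}\Big]-o_p(L).
$$

The bracket is smallest at

$$
\tilde\kappa=\frac{\kappa\chi^2}{\chi^2+v},\qquad \gamma=1+\frac{\chi^2(\tilde\kappa-\kappa)^2+\tilde\kappa^2v}{\sigma^2}, \tag{16}
$$

where it equals $2\Phi(v)$, with

$$
\Phi(v)=\frac12\ln\Big(1+\frac{\kappa^2\chi^2v}{\sigma^2(\chi^2+v)}\Big).
$$

The function $\Phi$ increases strictly from $0$ to $I$, and (5) is the solution of $\nu\Phi(V^*/\nu)=L$. Thus $\nu\Phi(v)\ge(1+c)L$, which again contradicts survival.

We have shown that $Q_\nu(T\le\nu+N((1+\eta)V^*))\to1$ for each $\eta>0$. The same then holds along some sequence $\eta_\nu\downarrow0$, and Lemma 3(i) completes the proof. ∎

### 3.6 No alarm is faster

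*Proof of Theorem 1(c).* We compare $Q_\nu$ with the least favourable continuing antibubble. Take $\tilde f=f$, and take $(\tilde\kappa,\gamma)$ from (16) with $v=\lim V^*/\nu$. Then $\gamma=e^{2\lambda}$, and $\tilde\theta=\theta$ when $\lambda=0$.

Fix $\eta\in(0,1)$ and a large $C$, and stop at time $\nu+n$, where $n=\min\{N((1-\eta)V^*),\lfloor Ca\rfloor\}$. The log-likelihood ratio of $Q_\nu$ to $P_{\tilde\theta}$ at this stopping time is $Z=Z_0+Z_1$, where

$$
\begin{aligned}
Z_0&=\sum_{t\le\nu}\Big[\frac{\ln\gamma}2-\frac{z_t^2}2+\frac{(\sigma z_t+\delta x_{t-1})^2}{2\tilde\sigma^2}\Big],\\
Z_1&=\sum_{t=\nu+1}^{\nu+n}\Big[\ln\frac{\tilde\sigma}{\sigma_1}-\frac{z_t^2}2+\frac{(\Delta x_t+\tilde\kappa x_{t-1})^2}{2\tilde\sigma^2}\Big].
\end{aligned}
$$

We have

$$
Z_0=L-\frac{\tilde\kappa^2V^*}{2\tilde\sigma^2}+o_p(L).
$$

For $\lambda>0$ this follows from (10) and (16). For $\lambda=0$ it holds because $Z_0=0$ and $V^*\sim2\sigma^2L/\kappa^2$.

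By Lemma 3(ii), $V_n\le(1-\eta)V^*+o_p(L)$ and $Z_1=\tilde\kappa^2V_n/(2\tilde\sigma^2)+o_p(L)$. So there is $c\in(0,1)$ such that $Z\le(1-c)L$ with probability tending to one. Changing measure on this event,

$$
Q_\nu(\nu<T'\le\nu+n)\le e^{(1-c)L}\,P_{\tilde\theta}(\nu<T'\le\nu+Ca)+o(1). \tag{17}
$$

The first term on the right is at most $\alpha e^{(1-c)L}=\nu e^{-cL}$. This tends to zero if $\ln\nu=o(\ln(1/\alpha))$.

For the averaged statement, let $\nu$ range over $(n_0,2n_0]$ and put $\bar L=\ln(2n_0/\alpha)$. Here $\tilde\theta=\theta$ for all $\nu$. The $o(1)$ in (17) is uniform in $\nu$, since it holds along every sequence in this range. Each date belongs to $O(\sqrt{\bar L})$ of the windows $(\nu,\nu+Ca]$. The average of the first term is therefore

$$
O\big(e^{(1-c)\bar L}\sqrt{\bar L}\,\alpha/n_0\big)=O\big(\sqrt{\bar L}\,e^{-c\bar L}\big)\to0 .
$$

In both cases, let $C\to\infty$ and then $\eta\downarrow0$, using Lemma 3(i). ∎

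*Proof of Theorem 1(d).* The level constraint extends to $\tilde\rho=1$. Indeed, on each finite horizon the densities converge in $L^1$ as $\tilde\rho\uparrow1$, and we may then let the horizon grow.

Take $\tilde f=f$, $\tilde\kappa=0$ and $\gamma=2/(1+\rho)=1+\kappa^2\chi^2/\sigma^2$. Then (10) gives $Z_0=\nu I+o_p(\nu)$. Over $n_\nu=o(\nu)$ further steps, $Z_1=o_p(\nu)$. For $I<I'<\lambda$,

$$
Q_\nu(T'\le\nu+n_\nu)\le\alpha e^{\nu I'}+o(1)\to0 .
$$

Under the additional assumptions, take $\tilde f$ constant instead. The comparison law is then a driftless walk with volatility $\sigma_1$. Since $\sum_{t\le\nu}(f(t)-f(t-1))^2=o(\nu)$, the log-likelihood ratio at time $\nu$ is still $\nu I+o_p(\nu)$. After $\nu$ the two laws have the same transitions, so the bound holds on the infinite horizon. ∎

### 3.7 Distribution of the delay

**Corollary 4.** *Let $\lambda<I$ and $b=\mu-f'(\nu)$.*

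*(i) If $bL^{1/4}\to0$, then*

$$
\frac{\sigma_1N^*}{\sqrt{V^*}}\ \Rightarrow\ Y=\Big(\int_0^1W_s^2\,ds\Big)^{-1/2},\qquad E\,Y=\frac{\Gamma(1/4)}{\sqrt2\,\Gamma(3/4)}\approx2.09 .
$$

*(ii) If $|b|L^{1/4}\to\infty$, then $N^*/(3V^*/b^2)^{1/3}\to1$ in probability.*

*Proof.* In case (i), $\beta_2\to0$ and $a\sim\sqrt{V^*}/\sigma_1$. By Brownian scaling, $P(J^{-1}(1)\le s)=P(s^2J(1)\ge1)=P(Y\le s)$. In case (ii), $\beta_1\to0$, $b^2a^3\sim V^*$ and $J(s)=s^3/3$. Lemma 3(iii) gives both limits.

For the mean, we use the Cameron–Martin formula [19], $E\exp(-v\int_0^1W^2)=(\cosh\sqrt{2v})^{-1/2}$. It yields

$$
E\,Y=\frac1{\sqrt\pi}\int_0^\infty\frac{dv}{\sqrt{v\cosh\sqrt{2v}}}=\sqrt{\frac2\pi}\int_0^\infty\frac{du}{\sqrt{\cosh u}}=\frac{\Gamma(1/4)}{\sqrt2\,\Gamma(3/4)}.\qquad∎
$$

For the trend (1) and $\mu=0$, we have $b=O(\nu^{m-1})$. Case (i) then applies for fixed $\alpha$ whenever $m<1$, and for every $\lambda<I$ whenever $m<3/4$. With $\lambda=0$, the optimal delay is asymptotically distributed as $(\sigma/\sigma_1)\sqrt{2L}\,Y/\kappa$, whose mean is

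$$
\frac{\Gamma(1/4)}{\Gamma(3/4)}\,\frac{\sigma}{\sigma_1}\,\frac{\sqrt{\ln(\nu/\alpha)}}{1-\rho}\ \approx\ 2.96\,\frac{\sigma}{\sigma_1}\,\frac{\sqrt{\ln(\nu/\alpha)}}{1-\rho}. \tag{18}
$$

A shorter reference period multiplies this by $(\kappa^2V^*/2\sigma^2L)^{1/2}$, a factor that diverges as $\lambda\uparrow I$.

Formula (18) is the mean of the limit law, and the distinction matters. For a driftless walk, $Q_\nu$ is equivalent to a pure random-walk law, under which any alarm of level $\alpha$ stays silent with probability at least $1-\alpha$. The expected delay itself is therefore infinite, as noted in a related setting in [12].

## 4. What if the noise is not Gaussian?

Fix $\bar\rho<1$. Let $\mathcal H$ be the set of all laws for which, for some $f\in\mathcal F$ and $\rho\in[0,\bar\rho]$, the innovation $u_t=x_t-\rho x_{t-1}$ has conditional median zero given the past. No moment or stationarity condition is imposed. The GARCH–Student noise of [3] is included, whatever its parameters. In this section, "level $\alpha$" refers to all of $\mathcal H$.

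Define

$$
G_{k,t}=\min_{\tilde f\in\mathcal F,\ 0\le\tilde\rho\le\bar\rho}\#\{j\in(k,t]:\ \tilde u_j\tilde x_{j-1}>0\}.
$$

Let $T_s$ be the first time $t$ at which, for some $1\le k<t$,

$$
\int_0^1(1+v)^{G_{k,t}}(1-v)^{t-k-G_{k,t}}\,dv\ \ge\ w_k/\alpha . \tag{19}
$$

Now let $Q_\nu$ follow a law in $\mathcal H$ up to time $\nu$. Suppose that the later returns form a stationary sequence whose law does not depend on $\nu$, and whose centred partial sums satisfy Donsker's theorem with a positive variance. This holds for stationary ergodic martingale differences with finite positive variance [20], and hence for finite-variance GARCH returns.

**Theorem 5.** *(a) The alarm $T_s$ has level $\alpha$.*

*(b) For every $\eta>0$, $Q_\nu\big(T_s\le\nu+(1+\eta)\log_2(\nu/\alpha)\big)\to1$ as $\nu\to\infty$, for any sequence of levels.*

*(c) Every alarm $T'$ of level $\alpha$ satisfies $Q_\nu(T'\le\nu+n)\le2^n\alpha$ for all $\nu$ and $n$.*

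*Consequently, if $\ln\nu=o(\ln(1/\alpha))$, the optimal delay is $(1+o(1))\log_2(1/\alpha)$, and $T_s$ attains it.*

*Proof.* (a) At the true parameters, each event $\{u_jx_{j-1}>0\}$ has conditional probability at most $1/2$. With the true count in place of $G_{k,t}$, the left side of (19) is thus a nonnegative supermartingale starting at 1. It is increasing in the count. Ville's inequality and a sum over $k$ give the claim.

(b) We first show that $G_{\nu,\nu+n}/n\to1$ in probability as $\nu,n\to\infty$. Fix $\varepsilon>0$. Choose $C_1$ so that a post-switch return exceeds $C_1$ in absolute value with probability at most $\varepsilon$, and put $C_2=(C_1+K)/(1-\bar\rho)$. We have

$$
\tilde u_j=\Delta y_j-\big(\tilde f(j)-\tilde f(j-1)\big)+\tilde\kappa\tilde x_{j-1}.
$$

So day $j$ is counted whenever $|\Delta y_j|\le C_1$ and $|\tilde x_{j-1}|>C_2$.

Call a day $i$ *close* to $\tilde f$ if $|\tilde x_i|\le C_2$. We must bound the number of close days uniformly in $\tilde f$. Cut the days $\nu,\dots,\nu+n-1$ into blocks of a fixed length $\ell$. Call a triple $i<j<k$ in a block *aligned* if $y_j$ is within $2C_2+1$ of the chord joining $(i,y_i)$ to $(k,y_k)$. This notion does not involve $\tilde f$. By (2), once $K\ell^2\le\nu$, any three days of a block that are close to the same $\tilde f$ are aligned.

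Suppose that the positions of $i,j,k$ within the block, divided by $\ell$, tend to distinct limits. The deviation from the chord, divided by $\sqrt\ell$, then has a nondegenerate normal limit. By dominated convergence, the expected proportion of aligned triples in a block tends to zero as $\ell\to\infty$.

A block with $\varepsilon\ell$ close days has at least $\binom{\lceil\varepsilon\ell\rceil}{3}$ aligned triples. For large $\ell$, Markov's inequality bounds the probability of so many by $\varepsilon$. Hence

$$
E\,[1-G_{\nu,\nu+n}/n]\le3\varepsilon+\ell/n ,
$$

which proves the convergence.

Now let $\varepsilon<1/2$ and suppose that $G_{\nu,\nu+n}\ge(1-\varepsilon)n$. Restricting the integral in (19) to $[1-2\varepsilon,1-\varepsilon]$ bounds it below by

$$
\varepsilon\big[(2-2\varepsilon)^{1-\varepsilon}\varepsilon^{\varepsilon}\big]^n .
$$

The bracket tends to 2 as $\varepsilon\to0$. Taking $n=\lfloor(1+\eta)\log_2(\nu/\alpha)\rfloor$ and $\varepsilon$ small proves (b).

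(c) Let $P$ agree with $Q_\nu$ up to time $\nu$. At each later step, draw $u_t$ from its conditional law under $Q_\nu$ and multiply it by an independent fair sign. Then $P\in\mathcal H$, and each transition kernel of $P$ is at least half that of $Q_\nu$. So $Q_\nu\le2^nP$ on events determined by time $\nu+n$, and $P(T'<\infty)\le\alpha$. ∎

## 5. Concluding remarks

In the Gaussian model, the end of an antibubble can be diagnosed once the accumulated squared distance from its curve reaches the level (5), and asymptotically no sooner. The diagnosis requires an antibubble that has lasted more than about $\ln(1/\alpha)/I$ days. If only a zero conditional median is assumed for the noise, the optimal delay for small $\alpha$ grows from order $\sqrt{\ln(1/\alpha)}$ to $\log_2(1/\alpha)$.

These formulas suggest an explanation for the time scale reported in [3]. Take the residual r.m.s. $\chi=0.0386$ found there, an illustrative daily volatility $\sigma_1=0.014$, $\nu=750$ and $\alpha=0.05$. Then $\kappa=\sigma_1^2/(2\chi^2)\approx0.066$, and (18) is about 140 trading days. However, $L\approx9.6$ is not far below $\nu I\approx12.5$, and the correction for the finite reference period roughly doubles that figure. These are orders of magnitude only, since lower-order terms are not small at such values.

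The level guarantees are exact, but the optimality statements are asymptotic. Both alarms need the smoothness bound $K$, and the second also needs $\bar\rho$. The density (3) was chosen for generality and will be very conservative on a few years of data. Theorem 1(a) remains true with any other density, such as a mixture over the LPPL family alone, and Theorem 1(b) remains true whenever that density satisfies (7). We have analysed no market data, and we draw no conclusion about the empirical findings of [3].
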